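# Convergence of the Allen–Cahn Equation with Boundary Contact Energy to Mean Curvature Flow with Arbitrary Contact Angle in All Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sharp interface limit of the Allen–Cahn equation with a boundary contact energy in a smooth bounded domain of dimension $N\ge2$. In the scalar case we prove convergence to mean curvature flow with Young's contact angle, for every angle in $(0,\pi)$, on any time interval on which the flow is smooth. The approximation is of arbitrary order in $\varepsilon$, in $L^2$ and in $L^\infty$, and data without a prepared profile converge with the optimal rate $\varepsilon$. The $L^2$-result also holds for systems without symmetry, provided the contact energy is small or admits a stable contact profile. It allows initial errors of order $\varepsilon^{\max\{3,N\}/2}$, which improves on the known results also for the Neumann condition. The main step is a non-perturbative solution of the nonlinear model problem on the half plane.

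## 1 Introduction

Let $N\ge 2$, $m\ge1$, and let $\Omega\subset\mathbb R^N$ be a smooth bounded domain with outer unit normal $\nu$. Put $Q_T=\Omega\times(0,T)$. For smooth $W,\sigma:\mathbb R^m\to\mathbb R$ we consider

$$
\begin{aligned}
\partial_tu_\varepsilon-\Delta u_\varepsilon+\varepsilon^{-2}\nabla W(u_\varepsilon)&=0&&\text{in }Q_T,\\
\partial_\nu u_\varepsilon+\varepsilon^{-1}\nabla\sigma(u_\varepsilon)&=0&&\text{on }\partial\Omega\times(0,T),\\
u_\varepsilon|_{t=0}&=u_{0,\varepsilon}&&\text{in }\Omega .
\end{aligned}\tag{AC}
$$

This is the $L^2$-gradient flow of $\int_\Omega\frac12|\nabla u|^2+\varepsilon^{-2}W(u)+\int_{\partial\Omega}\varepsilon^{-1}\sigma(u)$. For $\sigma=0$ it is the Neumann problem.

*The potentials.* We always assume that, for some $R_0>0$ and two wells $u_-\ne u_+$,

$$u\cdot\nabla W(u)\ge0,\quad u\cdot\nabla\sigma(u)\ge0\qquad\text{for }|u|\ge R_0,\tag{1.1}$$

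$$\nabla W(u_\pm)=\nabla\sigma(u_\pm)=0,\quad D^2W(u_\pm)>0,\quad D^2\sigma(u_\pm)+D^2W(u_\pm)^{1/2}>0.\tag{1.2}$$

We also assume that $\theta''=\nabla W(\theta)$ has a solution with $\theta(\pm\infty)=u_\pm$ such that

$$L_0:=-\partial_\rho^2+D^2W(\theta)\ge0\ \text{ in }L^2(\mathbb R)^m,\qquad\ker L_0=\mathbb R\theta'.\tag{1.3}$$

For bounded data, (AC) has a unique bounded weak solution in $C([0,T];L^2)\cap L^2(0,T;H^1)$. Testing with $(1-R/|u_\varepsilon|)_+u_\varepsilon$ shows that $|u_\varepsilon|\le R:=\max\{R_0,\|u_{0,\varepsilon}\|_\infty\}$.

*Earlier results on the sharp interface limit.* For $\sigma=0$ the limit is mean curvature flow with $90°$-contact angle. In the scalar case this is known for smooth flows [4], viscosity solutions [13] and varifolds [16]. Convergence in strong norms and to arbitrary order is due to Abels and Moser [1] for $N=2$ and to Moser [18] for all $N$. The paper [18], which is our starting point, also treats systems with a symmetric potential. It requires an initial $L^2$-error of order at most $\varepsilon^{\max\{5,N+1\}/2}$.

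For $\sigma\neq0$, Modica [17] identified the $\Gamma$-limit of the energy, and Owen and Sternberg [19] derived the limit flow formally. Abels and Moser [2] justified the expansion for $N=2$ and angles close to $90°$. Hensel and Moser [12] reached all angles for $N=2$ by a relative entropy method. They obtain the $L^1$-rate $\varepsilon^{1/2}$, and the rate $\varepsilon$ for one particular $\sigma$. Wang [20] carried the rate $\varepsilon^{1/2}$ over to a class of systems, again for $N=2$. The results for weak solutions in [11] and [15] assume convergence of the energy and non-concentration at the boundary, respectively. We know of no unconditional convergence theorem for (AC) with $N\ge3$ and an angle other than $90°$.

This paper removes the restrictions on both the angle and the dimension. It contains the two main theorems of [18] as the case $\sigma=0$, with weaker hypotheses on the data and on the potential.

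*The method.* We follow de Mottoni and Schatzman [7]: an approximate solution is constructed, and the error is controlled by a spectral estimate. The expansion with height functions and contact terms is modelled on [6, 1, 2, 18]. The half-plane problem (1.4) below appears in [2], where it is solved near $90°$ with the implicit function theorem. Splitting along the translation mode goes back to [5, 3, 1], and our barriers are of the type used in [8, 4]. The new ingredients are the construction and stability of the half-plane profile for all angles, and a spectral estimate that uses only this stability and also controls the nonlinear terms.

*The limit problem.* Let $\Gamma=(\Gamma_t)_{t\in[0,T]}$ be a smooth family of compact embedded hypersurfaces in $\overline\Omega$ with $\partial\Gamma_t=\Gamma_t\cap\partial\Omega$. Suppose that $\Gamma_t$ separates $\overline\Omega$ into two phases $\Omega^\pm_t$, and let $n$ be the unit normal pointing into $\Omega_t^+$. We call $\Gamma$ a *smooth flow with angle* $\alpha\in(0,\pi)$ if it moves by mean curvature and $-n\cdot\nu=\cos\alpha$ on $\partial\Gamma_t$.

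Extend $\Gamma_t$ smoothly a little beyond $\partial\Omega$. Let $d\in C^\infty(\overline{Q_T})$ agree near $\Gamma$ with the signed distance to the extension, with $\pm d>0$ in $\Omega_t^\pm$. Let $b\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and equal to $\operatorname{dist}(\cdot,\partial\Omega)$ near $\partial\Omega$.

*Contact profiles.* On $\mathbb R^2_+=\{y_2>0\}$ the model problem at the contact set is

$$-\Delta V+\nabla W(V)=0\ \text{ in }\mathbb R^2_+,\qquad-\partial_2V+\nabla\sigma(V)=0\ \text{ on }\{y_2=0\}.\tag{1.4}$$

We also write functions of $y$ in the oblique coordinates $\rho=y_1\sin\alpha+y_2\cos\alpha$, $H=y_2$. The symbol $\mathcal S$ stands for Schwartz spaces. Let

$$\mathcal Q_V(\psi)=\int_{\mathbb R^2_+}|\nabla\psi|^2+D^2W(V)\psi\cdot\psi+\int_{\{y_2=0\}}D^2\sigma(V)\psi\cdot\psi .$$

**Definition 1.1.** A *contact profile with angle* $\alpha$ is a solution of (1.4) with $V-\theta(\rho)\in\mathcal S(\overline{\mathbb R^2_+})$. Put $\Phi=\partial_\rho V=\partial_1V/\sin\alpha$, and split $\psi=a(y_2)\Phi+\psi^\perp$ with $\psi^\perp(\cdot,y_2)\perp\Phi(\cdot,y_2)$ in $L^2(\mathbb R)^m$. The profile is *stable* if, for some $c>0$,

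$$\mathcal Q_V(\psi)\ge c\|\psi^\perp\|_{L^2}^2\qquad\text{for all }\psi\in H^1(\mathbb R^2_+)^m.\tag{1.5}$$

A *tangential field* is a smooth $\tau:\overline{Q_T}\to\mathbb R^N$ with $\tau\cdot n=0$ on $\Gamma$. Set $\iota=0$ if $V=\theta(\rho)$ or if $\tau\cdot\nu=0$ on $\partial\Gamma$, and $\iota=\frac12$ otherwise. Define

$$\|\psi\|_{\varepsilon,\tau}=\sup_{t\le T}\|\psi(t)\|_{L^2(\Omega)}+\varepsilon\|\nabla\psi\|_{L^2(Q_T)}+\varepsilon^\iota\|\tau\cdot\nabla\psi\|_{L^2(Q_T)},\qquad\ell(N)=\tfrac12\max\{3,N\}.$$

*Structure of the paper.* The results are stated in Sections 1.1 and 1.2. Section 2 fixes notation and coordinates. The model problems are solved in Section 3, and the expansion is carried out in Section 4. Section 5 contains the spectral estimate and Section 6 the proofs of the theorems.

### 1.1 Result in the Scalar Case

Let $m=1$, $u_\pm=\pm1$ and $W=f$, where $f(\pm1)=0$ and $f>0$ in $(-1,1)$. Then (1.3) holds, because $\theta'=\sqrt{2f(\theta)}>0$. Let $\Psi(u)=\int_{-1}^u\sqrt{2f}$ and $c_0=\Psi(1)$. We assume *strict partial wetting*:

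$$\sigma(u)+|\Psi(u)-\Psi(e)|>\sigma(e)\qquad\text{for }e\in\{-1,1\},\ u\in[-1,1]\setminus\{e\}.\tag{1.6}$$

In words, a thin film at the wall raises the energy of a pure phase. Taking $u=-e$ shows that Young's law

$$c_0\cos\alpha=\sigma(1)-\sigma(-1)\tag{1.7}$$

defines an angle $\alpha\in(0,\pi)$.

**Theorem 1.2 (Scalar case).** *Let $f,\sigma$ be as above and satisfy (1.1), (1.2) and (1.6). Then there is a stable contact profile $V$ with the angle (1.7), and $V=\theta(\rho)$ if $\sigma=0$.*

*Let $N\ge2$, let $\Gamma$ be a smooth flow with this angle on $[0,T]$, and let $M>\ell(N)$ be an integer. There are $\eta_0>0$, a smooth function $h_1$, and smooth functions $u^A_\varepsilon$ given by a finite expansion, with*

$$u_\varepsilon^A=V|_{\rho=d/\varepsilon+h_1,\ H=b/\varepsilon}+O(\varepsilon)\quad\text{uniformly on }\overline{Q_T},\tag{1.8}$$

*that have the following property. For every $R\ge1$ and every tangential field $\tau$ there are $\kappa_0,\varepsilon_0,c,C>0$ such that for $\varepsilon\le\varepsilon_0$:*

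1. *If $|u_{0,\varepsilon}|\le R$ and $\|u_{0,\varepsilon}-u^A_\varepsilon(0)\|_{L^2}\le\kappa_0\varepsilon^{\ell(N)}$, then*
$$\|u_\varepsilon-u_\varepsilon^A\|_{\varepsilon,\tau}\le C\big(\|u_{0,\varepsilon}-u^A_\varepsilon(0)\|_{L^2}+\varepsilon^M\big).$$

2. *If $\|u_{0,\varepsilon}-u^A_\varepsilon(0)\|_{L^\infty}\le\eta_0$, then*
$$\|u_\varepsilon-u_\varepsilon^A\|_{L^\infty(Q_T)}\le C\big(\|u_{0,\varepsilon}-u^A_\varepsilon(0)\|_{L^\infty}+\varepsilon^M\big).$$

3. *Let $|u_{0,\varepsilon}|\le1$ and $|u_{0,\varepsilon}-\operatorname{sign}d(\cdot,0)|\le\eta+Re^{-|d(\cdot,0)|/(R\varepsilon)}$ with $\eta\in[0,\eta_0]$. Then $\pm u_\varepsilon\ge\frac12$ wherever $\pm d\ge C\varepsilon$, and*
$$|u_\varepsilon-\operatorname{sign}d|\le C\big(\eta e^{-ct/\varepsilon^2}+e^{-c|d|/\varepsilon}\big)\quad\text{in }Q_T.$$

**Remark 1.3.**

1. *Comparison with [18].* Let $\sigma=0$. The fields $\tau=d\,e_j$ give the full gradient away from $\Gamma$, and the components of the tangential gradient of [18] are derivatives along tangential fields. So assertion 1 implies all three assertions of [18, Theorem 1.4], on the whole time interval. The admissible initial error grows from $\varepsilon^{5/2}$ to $\varepsilon^{3/2}$ for $N=2,3$, and from $\varepsilon^{(N+1)/2}$ to $\varepsilon^{N/2}$ for $N\ge4$. In [2] it is $\varepsilon^3$. The neighbourhood in assertion 2 does not shrink with $\varepsilon$.

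2. *Admissible energies.* Suppose that $\sigma'(\pm1)=0$ and $\sigma\ge\Psi\cos\alpha$ on $[-1,1]$, with equality at $\pm1$. Then (1.6) holds, and $\sigma''(\pm1)\ge\mp\cos\alpha\sqrt{f''(\pm1)}$ gives the last condition in (1.2). Thus every angle occurs, and the energies of [12] are covered when they are smooth on $[-1,1]$. So are those of [2] for angles near $90°$.

3. *Rates.* Assertion 3 applies, for example, to $\operatorname{sign}d$ and to $\theta(d/\varepsilon)$. For $\eta=0$ it gives $\sup_t\|u_\varepsilon-\operatorname{sign}d\|_{L^1}\le C\varepsilon$. This is optimal, since $|\nabla u_\varepsilon|\le C/\varepsilon$ for $t\ge\varepsilon^2$. Moreover, for $t>0$ the zero set of $u_\varepsilon(t)$ has Hausdorff distance $O(\varepsilon)$ from $\Gamma_t$. On the other hand, [12] needs less regularity of $\Omega,\Gamma,f,\sigma$ and measures the data by their relative entropy.

### 1.2 Result in the Vector-Valued Case

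**Theorem 1.4 (Vector-valued case).** *Let $m\ge1$, $N\ge2$ and assume (1.1)–(1.3).*

1. *If $V$ is a stable contact profile with angle $\alpha$, then $\|\theta'\|_{L^2}^2\cos\alpha=\sigma(u_+)-\sigma(u_-)$. For every smooth flow with this angle and every integer $M>\ell(N)$ there are $u^A_\varepsilon$ satisfying (1.8) and assertion 1 of Theorem 1.2.*

2. *If $\sigma=0$, then $V=\theta(\rho)$ is a stable contact profile with angle $\frac\pi2$. If $\sigma=\mu\hat\sigma$ with a fixed $\hat\sigma$ such that $\nabla\hat\sigma(u_\pm)=0$, then a stable contact profile exists for all sufficiently small $\mu>0$.*

**Remark 1.5.** The potentials of [18] satisfy (1.3), see [18, Section 4.3]. Hence Theorem 1.4 contains [18, Theorem 1.6], and no symmetry of $W$ is needed. For systems with a large contact energy, the existence of a stable profile remains a hypothesis. Triple junctions, and the wall layers that arise when $\nabla\sigma(u_\pm)\ne0$, are not treated.

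## 2 Notation and Coordinates

We write $\|\cdot\|$ for $L^2$-norms and $\langle z\rangle=(1+z^2)^{1/2}$. All our forms are of the type

$$\mathcal Q(\psi,\chi)=\int\nabla\psi:\nabla\chi+A\psi\cdot\chi+\int_\partial A'\psi\cdot\chi,\qquad\mathcal Q(\psi)=\mathcal Q(\psi,\psi),$$

with bounded symmetric $A,A'$. For scalar $h$, and for cutoffs with $\sum\chi_i^2=1$, the product rule gives

$$\mathcal Q(h\phi+w)=\mathcal Q(\phi,h^2\phi+2hw)+\Big[\int|\nabla h|^2|\phi|^2+2\nabla h\cdot(\phi\cdot\nabla w-w\cdot\nabla\phi)+\mathcal Q(w)\Big],\tag{2.1}$$

$$\mathcal Q(\psi)=\sum_i\mathcal Q(\chi_i\psi)-\int\sum_i|\nabla\chi_i|^2|\psi|^2 .\tag{2.2}$$

On $\partial\Gamma$ we have $\nabla d\cdot\nabla b=\cos\alpha$, so these two unit vectors are independent. Hence near $\Gamma$ there is a smooth field $e$ with $e\cdot\nabla d=1$, and with $e\cdot\nabla b=0$ near $\partial\Gamma$. Its flow defines a retraction $s(\cdot,t)$ onto $\Gamma_t$, and $(d,s)$ are product coordinates on a neighbourhood of $\Gamma_t$ in $\overline\Omega$. Near $\partial\Gamma_t$ we write $s=(b,s')$ with $s'\in\partial\Gamma_t$.

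Mean curvature flow means $(\partial_t-\Delta)d=0$ on $\Gamma$. By Taylor's formula there are smooth $m_0,m_1,m_2$ with

$$(\partial_t-\Delta)d=m_0d\ \text{ near }\Gamma,\qquad\nabla d\cdot\nabla b=\cos\alpha+m_1d+m_2b\ \text{ near }\partial\Gamma.\tag{2.3}$$

A smooth scalar function $h$ on $\Gamma$ is always extended to $\overline{Q_T}$ so that $\nabla d\cdot\nabla h=0$ near $\Gamma$. To do so, extend it to the enlarged surface, then constantly along normals, and then arbitrarily. Put

$$\mathcal Ah=(\partial_t-\Delta-m_0)h,\qquad\mathcal Bh=\nabla b\cdot\nabla h-m_1h.$$

On $\Gamma$ we have $\nabla h=\nabla_{\Gamma_t}h$ and $\Delta h=\Delta_{\Gamma_t}h$, and $\partial_th$ is the normal time derivative. On $\partial\Gamma$, the term $\nabla b\cdot\nabla h$ is $\sin\alpha$ times the inner conormal derivative. So $(\mathcal A,\mathcal B)$ is a parabolic Robin problem on $\Gamma$.

**Lemma 2.1.** *For smooth $F,g$ the problem $\mathcal Ah=F$ on $\Gamma$, $\mathcal Bh=g$ on $\partial\Gamma$ has a smooth solution. For $F=g=0$ it has a smooth solution $h_*>0$.*

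*Proof.* Pull the problem back to a fixed manifold. As in [1], extend coefficients and data to $t\in[-t_0,T]$, with $t_0$ small and the data vanishing near $-t_0$. The initial value $0$ satisfies all compatibility conditions, so Schauder theory [14, Chapter IV] gives a smooth solution. For $h_*$, start at $-t_0$ from a smooth nonnegative function that vanishes near the boundary and is nontrivial on each component. Positivity for $t\ge0$ follows from the strong maximum principle and Hopf's lemma. ∎

We choose the extension of $h_*$ positive on $\overline{Q_T}$.

## 3 Model Problems

### 3.1 Decay near the Wells and the Linearized ODE

Call $(A,A')$ *$\eta$-close to a well* on a set if $|A-D^2W(u_\pm)|\le\eta$ and $|A'-D^2\sigma(u_\pm)|\le\eta$ there, for one fixed sign.

**Lemma 3.1.** *There are $\eta,\gamma,c,C>0$ such that:*

1. *If $w\in H^1(\mathbb R^n_+)^m$ and $(A,A')$ is $\eta$-close to a well on $\operatorname{supp}w$, then $\mathcal Q(w)\ge c\|w\|_{H^1}^2$.*

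2. *Let $r\ge2$, and let $(A,A')$ be $\eta$-close to a well on $D=B_r(y^0)\cap\overline{\mathbb R^2_+}$. If $-\Delta w+Aw=G$ in $D$ and $-\partial_2w+A'w=g$ on $D\cap\{y_2=0\}$, then*
$$\|w\|_{L^2(D\cap B_1(y^0))}\le C\big(e^{-\gamma r}\sup_D|w|+\sup_D|G|+\sup_{D\cap\{y_2=0\}}|g|\big).$$

*Proof. Ad 1.* With $S=D^2W(u_\pm)^{1/2}$ we have
$$\int_0^\infty|v'|^2+|Sv|^2=\int_0^\infty|v'+Sv|^2+Sv(0)\cdot v(0).$$
By (1.2), a fraction less than one of the left side absorbs the negative part of $D^2\sigma(u_\pm)v(0)\cdot v(0)$. This proves the claim for $\eta=0$. The trace inequality extends it to small $\eta$.

*Ad 2.* We use Agmon's weighted argument. Let $\varphi=(e^{-2\gamma|y-y^0|}-e^{-2\gamma r})_+$, so that $|\nabla\varphi|\le2\gamma(\varphi+e^{-2\gamma r})$. Testing with $\varphi^2w$ and using part 1 gives
$$c\|\varphi w\|_{H^1}^2\le8\gamma^2\|\varphi w\|^2+Cr^2e^{-4\gamma r}\sup|w|^2+C_\gamma(\sup|G|+\sup|g|)\|\varphi w\|_{H^1}.$$
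The claim follows for small $\gamma$. ∎

Local elliptic estimates turn such bounds into pointwise bounds for $w$ and its derivatives. We use this without comment. Part 2 applies in particular to $w=V-u_\pm$ on sets where a solution $V$ of (1.4) is close to $u_\pm$.

The functions $\theta-u_\pm$ and their derivatives decay exponentially at $\pm\infty$. The essential spectrum of $L_0$ is positive, so (1.3) gives

$$\int_{\mathbb R}|v'|^2+D^2W(\theta)v\cdot v\ge c\|v\|^2_{H^1}\qquad\text{for }v\perp\theta'.\tag{3.1}$$

Thus for $F\in\mathcal S(\mathbb R)$ with $F\perp\theta'$, the equation $L_0a=F$ has a unique solution $a\perp\theta'$ in $H^2$. Regarding $a$ as a function of two variables and applying Lemma 3.1 on interior discs shows $a\in\mathcal S$. The map $F\mapsto a$ is continuous in $\mathcal S$ by the closed graph theorem.

### 3.2 The Linearized Problem on $\mathbb R^2_+$

Let $V$ be a solution of (1.4) which is bounded together with all its derivatives. Put $L=-\Delta+D^2W(V)$ and $B=-\partial_2+D^2\sigma(V)$. Let $\Phi$ be a positive multiple of $\partial_1V$, so that $L\Phi=0$ and $B\Phi=0$. We consider

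$$L\psi=G\ \text{ in }\mathbb R^2_+,\qquad B\psi=g\ \text{ on }\{y_2=0\},\tag{3.2}$$

under the compatibility condition

$$\int_{\mathbb R^2_+}G\cdot\Phi+\int_{\{y_2=0\}}g\cdot\Phi=0.\tag{3.3}$$

Testing with $\Phi$ shows that (3.3) is necessary for a decaying solution. The first two parts of the next theorem do not assume that $V$ converges as $y_2\to\infty$. We will use them to prove this convergence.

**Theorem 3.2.** *Assume (1.5) and*

$$\sup_{y_2}\int_{\mathbb R}|\Phi|^2+|\nabla\Phi|^2\,dy_1<\infty,\qquad\inf_{y_2}\int_{\mathbb R}|\Phi|^2dy_1>0.\tag{3.4}$$

*Then there are $c,\gamma_0>0$ such that:*

1. *For $\psi=a\Phi+\psi^\perp\in H^1$ we have $\mathcal Q_V(\psi)\ge c(\|a'\|^2+\|\psi^\perp\|_{H^1}^2)$.*

2. *Let $g\in L^2$, let $\langle y_2\rangle^jG\in L^2$ for all $j$, and assume (3.3). Then (3.2) has a weak solution with $\langle y_2\rangle^j\psi\in H^1$ for all $j$. Every weak solution in $e^{\gamma_0y_2}H^1$ differs from it by a constant multiple of $\Phi$. If $e^{\gamma_0y_2}G\in L^2$, then $e^{\gamma_0y_2}\psi\in H^1$.*

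3. *If $V$ is a stable contact profile, then (3.4) holds automatically, and $(G,g)\mapsto\psi$ maps Schwartz data satisfying (3.3) continuously into $\mathcal S$.*

*Proof. Ad 1.* Let $X$ be the Hilbert space of pairs $(p,w)\in L^2(0,\infty)\times H^1(\mathbb R^2_+)^m$ with $w(\cdot,y_2)\perp\Phi(\cdot,y_2)$. Differentiating this relation gives $\int\Phi\cdot\partial_2w\,dy_1=-\int\partial_2\Phi\cdot w\,dy_1$. Since $\mathcal Q_V(\Phi,\cdot)=0$, identity (2.1) becomes

$$\mathcal Q_V(a\Phi+w)=\mathfrak q(a',w),\qquad\mathfrak q(p,w):=\int p^2|\Phi|^2-4p\,\partial_2\Phi\cdot w+\mathcal Q_V(w).$$

By (3.4), the form $\mathfrak q$ is bounded on $X$, and $\mathfrak q(p,w)\ge c\|(p,w)\|_X^2-C\|w\|^2$. Derivatives of $H^1$-functions are dense in $L^2(0,\infty)$, so (1.5) gives $\mathfrak q(p,w)\ge c\|w\|^2$. Combining the two bounds shows that $\mathfrak q$ is coercive.

*Ad 2.* Test functions $\tilde a\Phi+\tilde w$ that vanish for large $y_2$ correspond bijectively to pairs $\tilde Z=(\tilde a',\tilde w)\in X$ that vanish for large $y_2$. Let $\bar G(y_2)=\int_{y_2}^\infty\int_{\mathbb R}G\cdot\Phi$. Integrating by parts and using (3.3), we see that $\psi=a\Phi+w$ is a weak solution if and only if $Z=(a',w)$ satisfies

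$$\mathfrak q(Z,\tilde Z)=\int_0^\infty\bar G\,\tilde a'+\int_{\mathbb R^2_+}G\cdot\tilde w+\int_{\{y_2=0\}}g\cdot\tilde w\tag{3.5}$$

for all these $\tilde Z$.

Let $\varphi(y_2)>0$ be a weight with $|\varphi'|\le\gamma_0\varphi$. The form $\mathfrak q(\varphi^{-1}Z,\varphi\tilde Z)$ differs from $\mathfrak q(Z,\tilde Z)$ by at most $C\gamma_0\|Z\|_X\|\tilde Z\|_X$, so it is coercive for small $\gamma_0$. By Lax–Milgram, (3.5) has a unique solution with $\varphi Z\in X$ whenever $\varphi\bar G$ and $\varphi G$ are in $L^2$. All spaces $\varphi^{-1}X$ lie in $e^{\gamma_0y_2}X$, so the solution does not depend on $\varphi$. This also proves the uniqueness statement.

Now take $\varphi=(j/\gamma_0+y_2)^j$ and set $a=-\int_{y_2}^\infty p$, where $Z=(p,w)$. For the last claim take $\varphi=e^{\gamma_0y_2}$, and note that $F\mapsto\int_{y_2}^\infty F$ is bounded on $e^{-\gamma_0y_2}L^2$.

*Ad 3.* We have $\Phi-\theta'\in\mathcal S$ and $\int\Phi\,d\rho=u_+-u_-\ne0$ for each $H$. This gives (3.4). By part 2, $\psi$ and its derivatives are $O(\langle H\rangle^{-j})$ for all $j$. Lemma 3.1 on discs of radius $|\rho|/2$ shows that they are also $O(\langle\rho\rangle^{-j})$. So $\psi\in\mathcal S$, and continuity follows from the closed graph theorem. ∎

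### 3.3 The Nonlinear Problem on $\mathbb R^2_+$: Scalar Case

We first record an identity of Hamiltonian type, cf. [10] and [2, Remark 4.3], which holds for any $m$. A solution of (1.4) satisfies
$$\partial_2(\partial_1V\cdot\partial_2V)=\partial_1\big(W(V)+\tfrac12|\partial_2V|^2-\tfrac12|\partial_1V|^2\big).$$
Suppose that $V\to u_\pm$ in $C^1$ as $y_1\to\pm\infty$, locally uniformly in $y_2$. The existence of $\theta$ implies $W(u_+)=W(u_-)$. Integrating over $(-R,R)\times(0,y_2)$ and letting $R\to\infty$ gives

$$\int_{\mathbb R}\partial_1V\cdot\partial_2V\,dy_1=\sigma(u_+)-\sigma(u_-)\qquad\text{for all }y_2\ge0.\tag{3.6}$$

For a contact profile the left side tends to $\|\theta'\|^2\cos\alpha$ as $y_2\to\infty$. This is Young's law. In the scalar case $\|\theta'\|^2=c_0$.

**Theorem 3.3.** *Under the assumptions of Theorem 1.2 there is a stable contact profile with the angle (1.7) such that $\partial_1V>0$ on $\overline{\mathbb R^2_+}$.*

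*Proof. Step 1: a monotone minimizer.* In this step, redefine $f$ and $\sigma$ to be constant on $(-\infty,-1]$ and on $[1,\infty)$. Then they are $C^{1,1}$, and truncation at $\pm1$ does not increase
$$E(v)=\int\tfrac12|\nabla v|^2+f(v)+\int_{\{y_2=0\}}\sigma(v).$$
Fix a smooth nondecreasing $g$ with $g(y_1)=\pm1$ for $\pm y_1\ge1$. On $\mathbb R\times(0,l)$, minimize $E$ among functions with $|v|\le1$, $v(\cdot,l)=g$ and $v=\pm1$ for $\pm y_1\ge n$. Here $E$ is evaluated on any sufficiently long rectangle. Among all minimizers choose $v$ with the largest integral over $(-n,n)\times(0,l)$.

For $h>0$ let $v^h=v(\cdot+he_1)$. Then $\min(v,v^h)$ is admissible for our problem, and $\max(v,v^h)$ is admissible for the shifted problem. Their energies add up to $E(v)+E(v^h)$, so $\max(v,v^h)$ minimizes the shifted problem. By the choice of $v$ it equals $v^h$. Hence $\partial_1v\ge0$.

The constraint $|v|\le1$ is inactive, so $v$ solves (1.4), with uniform bounds on all derivatives away from the lateral sides. Letting $n\to\infty$ along a subsequence gives a monotone solution $V_l$ on the strip. It minimizes $E$ under compactly supported perturbations that vanish at $y_2=l$, and so do its limits $v_\pm(y_2)$ as $y_1\to\pm\infty$. Therefore $v_\pm$ minimizes

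$$E_l(v)=\int_0^l\tfrac12v'^2+f(v)\,dy_2+\sigma(v(0))\ \ge\ |\Psi(v(l))-\Psi(v(0))|+\sigma(v(0))\tag{3.7}$$

subject to $v(l)=\pm1$. Otherwise, inserting a better competitor on a long rectangle would gain energy proportional to its length at a bounded cost. By (1.6), $v_\pm\equiv\pm1$. So after a translation $V_l(0)=0$.

Let $l\to\infty$ along a subsequence. We obtain a solution $V$ of (1.4) with bounded derivatives, $|V|\le1$, $\partial_1V\ge0$ and $V(0)=0$. It is minimizing under compactly supported perturbations. Let $v$ be one of its limits as $y_1\to\pm\infty$. Then $v$ minimizes each $E_l$ for its own value at $l$.

Compare $v$ with functions that equal $1$ or $-1$ on $[0,l-1]$ and are affine on $[l-1,l]$. This shows first that $E_\infty(v)<\infty$, so that $v(\infty)\in\{\pm1\}$ exists. It then shows that $E_\infty(v)\le\sigma(v(\infty))$. By (3.7) and (1.6), $v$ is constant. Since $V(0)=0$, we conclude that $V\to\pm1$ as $y_1\to\pm\infty$, locally uniformly in $y_2$. In particular (3.6) holds. The strong maximum principle and Hopf's lemma give $\Phi:=\partial_1V>0$ on $\overline{\mathbb R^2_+}$.

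*Step 2: uniform monotonicity.* Let $S_\eta=\{|V|\le1-\eta\}$. We claim that

$$\inf_{S_\eta}\Phi>0\qquad\text{for every }\eta\in(0,1).\tag{3.8}$$

Consider a subsequential limit $U$ of $V(y^n+\cdot)$, where $y^n\in S_\eta$ and $y_2^n\to\infty$. It is an entire minimizer, and either $\partial_1U\equiv0$ or $\partial_1U>0$. By the theorem of Ghoussoub and Gui [9, Theorem 1.1], a bounded solution of $\Delta U=f'(U)$ in $\mathbb R^2$ with $f\in C^2$ and $\partial_1U>0$ depends on one Euclidean variable only. So in both cases $U=\vartheta(e\cdot y)$ with $|e|=1$.

Comparison with the constant $1$ bounds the energy of $U$ in $B_R$ by $CR$. Hence $\vartheta$ has finite energy, and $\vartheta'^2=2f(\vartheta)$. Since $|U(0)|<1$, we may write

$$U(y)=\theta(e\cdot y+k),\qquad|e|=1,\quad e\cdot e_1\ge0.\tag{3.9}$$

Suppose now that $\Phi(y^n)\to0$ with $y^n\in S_\eta$. The sets $S_\eta\cap\{y_2\le l\}$ are compact, so $y_2^n\to\infty$. Fix $\eta'\in(0,1)$, and let $I_n$ be the segment $S_{\eta'}\cap\{y_2=y^n_2\}$. If a limit (3.9) at points $\tilde y^n\in I_n$ had $e\cdot e_1>0$, then monotonicity in $y_1$ would bound $|y^n-\tilde y^n|$ along that subsequence. This would contradict $\Phi(y^n)\to0$.

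So all these limits have $e=\pm e_2$. Therefore $(\partial_2V)^2-2f(V)\to0$ uniformly on $I_n$, and $\partial_2V$ has one sign on $I_n$ for large $n$. Use $V$ as the variable of integration in (3.6) at height $y_2^n$. The part outside $I_n$ contributes $O(\eta')$. Letting $n\to\infty$ and then $\eta'\to0$ gives $|\sigma(1)-\sigma(-1)|=c_0$, which contradicts (1.6). This proves (3.8).

By (3.8), the map $y\mapsto(V(y),y_2)$ is a diffeomorphism of $S_\eta$ onto $[-1+\eta,1-\eta]\times[0,\infty)$ whose derivative and inverse derivative are bounded. So $\{V=0\}$ is a Lipschitz graph $y_1=\xi(y_2)$, and $|y_1-\xi(y_2)|\le C_\eta$ on $S_\eta$. Lemma 3.1 yields

$$|\nabla^jV(y)|\le C_je^{-c|y_1-\xi(y_2)|}\qquad\text{for }j\ge1.\tag{3.10}$$

Together with (3.8), this gives (3.4).

*Step 3: stability.* Let $\psi\in C_c^\infty(\overline{\mathbb R^2_+})$ and $q=\psi/\Phi$. By (2.1),
$$\mathcal Q_V(\psi)=\int\Phi^2|\nabla q|^2.$$
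In particular $\mathcal Q_V\ge0$ on $H^1$. Fix a small $\eta$. Apply (2.2) with three cutoffs that are functions of $V$: two supported in $\{|V\mp1|\le2\eta\}$, while the third and all gradients are supported in $S_\eta$. Lemma 3.1 and the trace inequality give

$$\mathcal Q_V(w)\ge c\|w\|^2-C\|w\|^2_{L^2(S_\eta)}\qquad\text{for }w\in H^1.\tag{3.11}$$

In the coordinates $(V,y_2)$ on $S_\eta$, let $a(y_2)$ be the mean of $q$ in the first variable. Poincaré's inequality on an interval and (3.8) give
$$\|a'\|^2+\|q-a\|^2_{L^2(S_\eta)}\le C\int_{S_\eta}|\nabla q|^2\le C\mathcal Q_V(\psi).$$
Thus $w=\psi-a\Phi$ satisfies $\|w\|^2_{L^2(S_\eta)}\le C\mathcal Q_V(\psi)$. Since $\mathcal Q_V\ge0$, we also have
$$\mathcal Q_V(w)\le2\mathcal Q_V(\psi)+2\int a'^2\Phi^2\le C\mathcal Q_V(\psi).$$
Now (3.11) gives $\|\psi^\perp\|^2\le\|w\|^2\le C\mathcal Q_V(\psi)$. By density, (1.5) holds.

*Step 4: behaviour at infinity.* By (3.10), $\partial_2V\in e^{\gamma_0y_2}H^1$. It solves (3.2) with $G=0$ and $g=B\partial_2V\in L^2$. Using $B\Phi=0$ and (1.4), we find on $\{y_2=0\}$
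$$g\Phi=-\partial_2^2V\,\partial_1V+\partial_2V\,\partial_1\partial_2V=\partial_1\big(\tfrac12|\nabla V|^2-f(V)\big).$$
So (3.3) holds. By Theorem 3.2, there is $\lambda\in\mathbb R$ such that $\partial_2V-\lambda\partial_1V$ and its derivatives decay faster than any power of $y_2$, uniformly in $y_1$.

Write $\lambda=\cot\alpha$ with $\alpha\in(0,\pi)$. In the corresponding oblique coordinates, $\partial_2V-\lambda\partial_1V=\partial_HV$. Hence $V(\cdot,H)$ converges rapidly as $H\to\infty$, uniformly and with all derivatives. The limit solves $\vartheta''=f'(\vartheta)$ with $\vartheta(\pm\infty)=\pm1$, so it equals $\theta$ after a translation in $y_1$.

It follows that $V\to\pm1$ uniformly as $\rho\to\pm\infty$, and the convergence is exponential by Lemma 3.1. Thus $V-\theta(\rho)\in\mathcal S$. By (3.6), $\alpha$ is the angle (1.7). ∎

### 3.4 The Nonlinear Problem on $\mathbb R^2_+$: Vector-Valued Case

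*Proof of Theorem 1.4, part 2.* For $\sigma=0$ and $V=\theta(y_1)$, inequality (1.5) follows by integrating (3.1) in $y_2$. We always use this profile when $\sigma=0$.

For $\sigma=\mu\hat\sigma$ we argue as in [2]. With $V=\theta+v$ and $k=\cos\alpha$, problem (1.4) reads
$$
\begin{aligned}
-(\partial_\rho^2+2k\partial_\rho\partial_H+\partial_H^2)v+\nabla W(\theta+v)-\nabla W(\theta)&=0,\\
\big[-(\partial_H+k\partial_\rho)(\theta+v)+\mu\nabla\hat\sigma(\theta+v)\big]_{H=0}&=0.
\end{aligned}
$$
The left sides define a smooth map of $(v,k,\mu)\in e^{-\gamma_0H}H^3\times\mathbb R^2$ into $e^{-\gamma_0H}H^1\times H^{3/2}(\mathbb R)$. Its derivative in $(v,k)$ at the origin is $(v,k)\mapsto(Lv,Bv-k\theta')$, where $L,B$ belong to $V=\theta$.

This derivative is bijective. Indeed, (3.3) determines $k$, and Theorem 3.2 with elliptic regularity then gives a unique $v$. The implicit function theorem provides solutions with $(v,k)=O(\mu)$. Elliptic regularity and Lemma 3.1 show that $v\in\mathcal S$.

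For stability, write $\psi=a(H)\Phi+w$ with $w(\cdot,H)\perp\theta'$. This is possible because $\sup_H\|\Phi(\cdot,H)-\theta'\|_{H^1(\mathbb R)}=O(\mu)$. Then $\mathcal Q_V(\psi)$ equals the bracket in (2.1) with $h=a$ and $\phi=\Phi$. In the coordinates $(\rho,H)$, this bracket differs from the one for $\mu=0$ by at most $C\mu(\|a'\|^2+\|w\|_{H^1}^2)$. Theorem 3.2 for $\mu=0$ therefore gives $\mathcal Q_V(\psi)\ge c\|w\|^2\ge c\|\psi^\perp\|^2$. ∎

## 4 Asymptotic Expansions

From now on, $V$ is a stable contact profile, $\Phi=\partial_\rho V$, and $\Gamma$ is a smooth flow with the same angle. Let $K=M+2$ and
$$h_\varepsilon=\sum_{j=1}^K\varepsilon^{j-1}h_j,\qquad r=d+\varepsilon h_\varepsilon,\qquad\rho_\varepsilon=\frac r\varepsilon,\qquad H_\varepsilon=\frac b\varepsilon .$$
We set $u^A_\varepsilon=U(\rho_\varepsilon,H_\varepsilon,x,t)$, where $U=U^I+U^C$ and
$$U^I=\theta(\rho)+\sum_{j=1}^{K}\varepsilon^{j+1}a_{j+1}(\rho,x,t),\qquad U^C=(V-\theta)(\rho,H)+\sum_{j=1}^K\varepsilon^jv_j(\rho,H,x,t).$$
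The $a_j$ and $v_j$ will be smooth in $(x,t)$ with values in $\mathcal S$. They are constructed on $\Gamma$ and $\partial\Gamma$, and extended by means of $s$, $s'$ and cutoffs. We call $(h_j,a_{j+1},v_j)$ the *$j$-th order*.

By the chain rule, $\varepsilon^2(\partial_t-\Delta)$ acts on $U$ as

$$
\begin{aligned}
\mathcal PU={}&-|\nabla r|^2U_{\rho\rho}-2\nabla r\cdot\nabla b\,U_{\rho H}-|\nabla b|^2U_{HH}+\varepsilon^2(\partial_t-\Delta_x)U\\
&+\varepsilon\big[(\partial_t-\Delta)r\,U_\rho-\Delta b\,U_H-2\nabla r\cdot\nabla_xU_\rho-2\nabla b\cdot\nabla_xU_H\big].
\end{aligned}\tag{4.1}
$$

The scaled residual in $\Omega$ is $R^I+R^C$, and on $\partial\Omega$ it is $R^B$, where
$$
\begin{aligned}
R^I&=\mathcal PU^I+\nabla W(U^I),\\
R^C&=\mathcal PU^C+\nabla W(U)-\nabla W(U^I),\\
R^B&=\big[-\nabla r\cdot\nabla b\,U_\rho-U_H-\varepsilon\nabla b\cdot\nabla_xU+\nabla\sigma(U)\big]_{H=0}.
\end{aligned}
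$$
By (1.2), these are Schwartz functions of $\rho$, $(\rho,H)$ and $\rho$, respectively. Inserting $d=\varepsilon(\rho-h_\varepsilon)$ and $b=\varepsilon H$ in (2.3) gives

$$
\begin{aligned}
|\nabla r|^2&=1+\varepsilon^2|\nabla h_\varepsilon|^2,\qquad(\partial_t-\Delta)r=\varepsilon(m_0\rho+\mathcal Ah_\varepsilon)&&\text{near }\Gamma,\\
\nabla r\cdot\nabla b&=\cos\alpha+\varepsilon(m_1\rho+m_2H+\mathcal Bh_\varepsilon)&&\text{near }\partial\Gamma.
\end{aligned}\tag{4.2}
$$

We substitute (4.2) in the residuals. For small $\varepsilon$, the pair $(r,s)$ is again a coordinate system, so $x$ is a smooth function of $(\varepsilon\rho,s,t,\varepsilon)$. Near $\partial\Gamma$ it is a smooth function of $(\varepsilon\rho,\varepsilon H,s',t,\varepsilon)$. The coefficient $h_k$ changes this function only by $O(\varepsilon^k)$. Let $R^I_k,R^C_k,R^B_k$ be the Taylor coefficients in $\varepsilon$ at fixed $(\rho,s,t)$, $(\rho,H,s',t)$ and $(\rho,s',t)$, respectively.

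### 4.1 Inner Expansion

Every term of $R^I$ that depends on $x$ carries a factor $\varepsilon^2$. Hence $R^I_0=R^I_1=0$, and the dependence of $x$ on $h_k$ does not affect $R^I_{k+1}$. For $1\le k\le K$ we obtain

$$R^I_{k+1}=L_0a_{k+1}+(\mathcal Ah_k)\theta'-\sum_{i+j=k+1}\nabla h_i\cdot\nabla h_j\,\theta''+F_k,$$

where $F_k$ is smooth with values in $\mathcal S$ and depends only on the orders below $k$. Since $\theta''\perp\theta'$, Section 3.1 shows that $R^I_{k+1}=0$ can be solved for $a_{k+1}$ provided

$$\|\theta'\|^2\mathcal Ah_k=-\int F_k\cdot\theta'\,d\rho\qquad\text{on }\Gamma.\tag{4.3}$$

### 4.2 Contact Expansion

In oblique coordinates, $\Delta_y=\partial_\rho^2+2\cos\alpha\,\partial_\rho\partial_H+\partial_H^2$ and $\partial_2=\partial_H+\cos\alpha\,\partial_\rho$. So (1.4) gives $R^C_0=R^B_0=0$. Every term of $R^C$ and $R^B$ that depends on $x$ carries a factor $\varepsilon$. For $1\le k\le K$ we therefore obtain

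$$R^C_k=Lv_k-2(\mathcal Bh_k)\partial_H\Phi+G_k,\qquad R^B_k=Bv_k-(\mathcal Bh_k)\Phi|_{H=0}+g_k,$$

where $G_k,g_k$ are smooth with values in $\mathcal S$ and depend only on the orders below $k$. Observe that
$$\iint2\,\partial_H\Phi\cdot\Phi\,d\rho\,dH+\int|\Phi(\rho,0)|^2d\rho=\|\theta'\|^2 .$$
By Theorem 3.2, the equations $R^C_k=R^B_k=0$ can be solved for $v_k$ provided

$$\|\theta'\|^2\mathcal Bh_k=\iint G_k\cdot\Phi\,d\rho\,dH+\int g_k\cdot\Phi|_{H=0}\,d\rho\qquad\text{on }\partial\Gamma.\tag{4.4}$$

### 4.3 The Approximate Solution

For $k=1,\dots,K$ in turn, we solve (4.3), (4.4) by Lemma 2.1 and then determine $a_{k+1}$ and $v_k$. They are smooth in the parameters because the solution operators are linear and continuous.

At the first step we may replace $h_1$ by $h_1+\lambda h_*$ with $\lambda\in\mathbb R$. All later data are then polynomials in $\lambda$, and we solve for each coefficient separately. This gives a family $u^A_{\varepsilon,\lambda}$, and we put $u^A_\varepsilon=u^A_{\varepsilon,0}$. From here on, functions of $(\rho,H)$ are evaluated at $(\rho_\varepsilon,H_\varepsilon)$. Let
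$$\omega=\langle\rho\rangle^{-2}\big(\langle H\rangle^{-2}+\varepsilon\big).$$

**Lemma 4.1.** *For small $\varepsilon$, uniformly for bounded $\lambda$, the function $u^A=u^A_{\varepsilon,\lambda}$ satisfies*

$$|\varepsilon^2(\partial_t-\Delta)u^A+\nabla W(u^A)|\le C\varepsilon^{M+3}\ \text{ in }\Omega,\qquad|\varepsilon\partial_\nu u^A+\nabla\sigma(u^A)|\le C\varepsilon^{M+3}\ \text{ on }\partial\Omega,\tag{4.5}$$

$$|u^A-V|\le C\varepsilon\omega,\qquad\partial_\lambda\rho_\varepsilon=h_*+O(\varepsilon),\qquad\partial_\lambda u^A=h_*\Phi+O(\varepsilon).\tag{4.6}$$

*In particular (1.8) holds.*

*Proof.* In the coordinate neighbourhoods, the Taylor coefficients of the residuals vanish up to order $K$. Their $\varepsilon$-derivatives of order $K+1$ are bounded, because the powers of $\rho$ and $H$ produced by differentiation multiply Schwartz functions. Outside these neighbourhoods, the residuals are $O(\varepsilon^j)$ for every $j$ by their decay. This proves (4.5). The relations (4.6) follow directly from the ansatz. ∎

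## 5 Spectral Estimates

Fix $t$ and write $u^A=u^A_\varepsilon(\cdot,t)$. For $F\in\{W,\sigma\}$ let
$$N_F(\psi)=\big[\nabla F(u^A+\psi)-\nabla F(u^A)-D^2F(u^A)\psi\big]\cdot\psi .$$
We define
$$
\begin{aligned}
\mathcal Q(\psi)&=\int_\Omega|\nabla\psi|^2+\varepsilon^{-2}D^2W(u^A)\psi\cdot\psi+\varepsilon^{-1}\int_{\partial\Omega}D^2\sigma(u^A)\psi\cdot\psi,\\
\mathcal N(\psi)&=\varepsilon^{-2}\int_\Omega N_W(\psi)+\varepsilon^{-1}\int_{\partial\Omega}N_\sigma(\psi).
\end{aligned}
$$

**Theorem 5.1 (Spectral estimate).** *There is $C_0$ such that $\mathcal E(\psi):=\mathcal Q(\psi)+C_0\|\psi\|^2$ has the following properties for small $\varepsilon$, all $t\in[0,T]$ and all $\psi\in H^1(\Omega)^m$.*

1. *For every tangential field $\tau$,*
$$\|\psi\|^2+\varepsilon^2\|\nabla\psi\|^2+\varepsilon^{2\iota}\|\tau\cdot\nabla\psi\|^2\le C_\tau\,\mathcal E(\psi).$$

2. *If $|\psi|\le R$ and $\|\psi\|\le\kappa\varepsilon^{\ell(N)}$ with $\kappa\le1$, then $|\mathcal N(\psi)|\le C_R\,\kappa^{2/N}\mathcal E(\psi)$.*

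In the proof, integrals and derivatives of test functions are taken in the stretched variable $x/\varepsilon$, and we drop the common factor $\varepsilon^{N-2}$. The powers of $\varepsilon$ then disappear from $\mathcal Q$ and $\mathcal N$, and $\mathcal E(\psi)=\mathcal Q(\psi)+C_0\varepsilon^2\|\psi\|^2$. Derivatives of $d,r,b$ still refer to $x$. The smallness assumption becomes

$$\|\psi\|\le\kappa\ \text{ if }N\ge3,\qquad\|\psi\|\le\kappa\varepsilon^{1/2}\ \text{ if }N=2.\tag{5.1}$$

### 5.1 The Splitting

Around each $(x_0,t_0)\in\overline{Q_T}$ we choose a coordinate box of small size $\delta$, to be used for $|t-t_0|<\delta$. In Sections 5.1–5.3, $\psi$ is supported in the box of half the size. There are three types.

* *Contact boxes*, where $x_0\in\partial\Gamma_{t_0}$. The coordinates are $(r,b,z')$. Here $z'$ consists of $N-2$ affine functions whose gradients are orthonormal and orthogonal to $\nabla d,\nabla b$ at $(x_0,t_0)$. The stretched coordinates are $(\rho,H,y')$. The metric and the volume and surface densities differ by $O(\delta+\varepsilon)$ from those of $\mathbb R^2_+\times\mathbb R^{N-2}$ in oblique coordinates.
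* *Interior boxes*, where $x_0\in\Gamma_{t_0}\cap\Omega$. The coordinates are $(r,z')$ with $N-1$ such affine functions, and the closure of the box lies in $\Omega$. Here $H_\varepsilon\ge c/\varepsilon$, so we replace $V,\Phi,\omega$ by $\theta,\theta',\varepsilon\langle\rho\rangle^{-2}$. The flat model is $\mathbb R^N$, and all boundary terms below are absent.
* *Outer boxes*, whose closure does not meet $\Gamma$. Here we set $h=0$ and $w=\psi$.

In the first two cases let $\phi=\chi(r)\Phi$, where $\chi\in C_c^\infty(-\delta,\delta)$ is a cutoff equal to $1$ on $[-\delta/2,\delta/2]$. Write

$$\psi=h\phi+w,\qquad h=\frac{\int\psi\cdot\Phi\,d\rho}{\int\phi\cdot\Phi\,d\rho},\qquad\text{so that}\quad\int w\cdot\Phi\,d\rho=0 .$$

The function $h$ depends on the $N-1$ variables other than $\rho$, and its norms are taken in these variables. The $L^2$- and $L^\infty$-norms of $h$ and $w$ are bounded by those of $\psi$, up to a constant. Put
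$$\mathcal D=\|\nabla h\|^2+\varepsilon^2\|h\|^2+\|w\|_{H^1}^2 .$$
For compactly supported $F$ independent of $\rho$, we have $\sup_H\int|F|\,dy'\le\|\nabla F\|_{L^1}$ in a contact box. Hence

$$\int\omega|F|+\int_{\{H=0\}}\langle\rho\rangle^{-2}|F|\le C\big(\varepsilon\|F\|_{L^1}+\|\nabla F\|_{L^1}\big).\tag{5.2}$$

### 5.2 Analysis of the Quadratic Form

**Lemma 5.2.** *For small $\delta$ and then small $\varepsilon$,*
$$\mathcal Q(\psi)\ge c\mathcal D-C\varepsilon^2\|\psi\|^2,\qquad\varepsilon^2\|\psi\|_{H^1}^2+\varepsilon^{2\iota}\|\tau\cdot\nabla\psi\|^2\le C_\tau\mathcal D.$$

*Proof.* In an outer box, flatten the boundary and use Lemma 3.1. In the other boxes we apply (2.1) and treat its two parts separately.

*The bracket.* It contains $h$ only through $\nabla h$, and each of its terms is bounded by $C(\|\nabla h\|^2+\|w\|^2_{H^1})$. Replace the metric by the flat one, $u^A$ by $V$, and $\phi$ by $\Phi$. This changes the bracket by at most $(C\delta+o(1))(\|\nabla h\|^2+\|w\|^2_{H^1})$, where $C$ is independent of $\delta$ and $o(1)\to0$ as $\varepsilon\to0$.

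In the flat model the first term on the right of (2.1) vanishes. So in a contact box the flat bracket equals
$$\int\mathcal Q_V\big((h\Phi+w)(\cdot,y')\big)\,dy'+\int|\nabla_{y'}h|^2|\Phi|^2+|\nabla_{y'}w|^2,$$
where we used $\int\nabla_{y'}w\cdot\Phi\,d\rho=0$. By Theorem 3.2, this is at least $c(\|\nabla h\|^2+\|w\|_{H^1}^2)$. In an interior box the same bound follows from (3.1). For small $\delta$ and $\varepsilon$, the original bracket satisfies this bound with $c/2$.

*The first term.* Use (4.1), (4.2) and (4.6), together with $L\Phi=0$, $B\Phi=0$ and $\Phi-\theta'\in\mathcal S$. With derivatives taken in $x$, we get
$$|-\varepsilon^2\Delta\phi+D^2W(u^A)\phi+\varepsilon\,\Delta d\;\theta''|\le C\varepsilon\omega,\qquad|\varepsilon\partial_\nu\phi+D^2\sigma(u^A)\phi|\le C\varepsilon\langle\rho\rangle^{-2}.$$
We integrate by parts in $\mathcal Q(\phi,h^2\phi)$. In the resulting term $\varepsilon\int\Delta d\,h^2\,\theta''\cdot\phi$, replace $\phi$ by $\theta'$, and freeze $\Delta d$ and the volume density at $\rho=0$. Since $\int_{\mathbb R}\theta''\cdot\theta'=0$, this term is bounded by $C\varepsilon\int\omega h^2$. Now (5.2) with $F=h^2$ yields
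$$
\begin{aligned}
|\mathcal Q(\phi,h^2\phi)|&\le C\varepsilon\|h\|\mathcal D^{1/2},\\
|\mathcal Q(\phi,hw)|&\le C\varepsilon\|h\|\|w\|+C\varepsilon\big(\|h\|\mathcal D^{1/2}\big)^{1/2}\|w\|_{H^1}\le C\varepsilon\|h\|\mathcal D^{1/2}+C\varepsilon\mathcal D.
\end{aligned}
$$
Young's inequality and $\|h\|\le C\|\psi\|$ give the first assertion.

*The norms.* Clearly $\|\psi\|_{H^1}^2\le C(\mathcal D+\|h\|^2)\le C\varepsilon^{-2}\mathcal D$. Moreover,
$$\tau\cdot\nabla\psi=(\tau\cdot\nabla h)\phi+\tau\cdot\nabla w+h\,(\tau\cdot\nabla r)\,\partial_\rho\phi+h\,(\tau\cdot\nabla b)\,\partial_H\phi .$$
Since $\tau\cdot\nabla r=O(\varepsilon\langle\rho\rangle)$, the squared norms of the first three terms are at most $C\mathcal D$. By (5.2), that of the last term is at most $C\|h\|\mathcal D^{1/2}\le C\varepsilon^{-1}\mathcal D$. The last term vanishes if $V=\theta(\rho)$. If $\tau\cdot\nu=0$ on $\partial\Gamma$, then $\tau\cdot\nabla b=O(\varepsilon\langle\rho\rangle\langle H\rangle)$, and its squared norm is at most $C\varepsilon^2\|h\|^2$. ∎

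### 5.3 The Nonlinear Terms

**Lemma 5.3.** *Assume $|\psi|\le R$ and (5.1), and let $\beta$ be a fixed smooth function of $(x,t)$. Then*
$$\Big|\int\beta\,D^3W(u^A)[\psi,\psi,\psi]\Big|+\int|\psi|^4+\int_\partial|\psi|^3\le C_R\,\kappa^{2/N}\mathcal D.$$

*Proof.* On $\mathbb R^n$ and $\mathbb R^n_+$ the Gagliardo–Nirenberg inequality reads $\int|v|^{2+4/n}\le C\|v\|^{4/n}\|\nabla v\|^2$. For $n\ge2$ and bounded $v$ it also bounds $\int|v|^4$. We apply it to $w$ with $n=N$, and to $h$ with $n=N-1$ if $N\ge3$. If $N=2$, we use instead
$$\int h^4\le C\|h\|^3\|h'\|\le C\kappa^2\varepsilon\|h\|\|h'\|\le C\kappa^2\mathcal D.$$
In every case,

$$Z:=\|h\|_{L^4}^2+\|w\|_{L^4}^2\le C_R\,\kappa^{2/N}\mathcal D^{1/2}.\tag{5.3}$$

First, $\int|\psi|^4\le CZ^2$. Next, (5.2) with $F=|h|^3$ and the trace inequality for $|w|^3\in W^{1,1}$ give

$$\int\omega|h|^3+\int_\partial|\psi|^3\le CZ\mathcal D^{1/2}.\tag{5.4}$$

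In the cubic integral, the terms that contain a factor $w$ are bounded by
$$C\int|w|\,(|w|^2+h^2|\phi|^2)\le CZ\mathcal D^{1/2}.$$
It remains to treat $\int\beta h^3D^3W(u^A)[\phi,\phi,\phi]$. Replace $u^A,\phi$ by $\theta,\theta'$, and freeze $\beta$ and the volume density at $\rho=0$. The error is at most $C\int\omega|h|^3$. The frozen integral over $\rho\in\mathbb R$ vanishes: differentiating $L_0\theta'=0$ gives $L_0\theta''=-D^3W(\theta)[\theta',\theta']$, and pairing with $\theta'$ yields
$$\int_{\mathbb R}D^3W(\theta)[\theta',\theta',\theta']\,d\rho=0 .$$
The lemma follows from (5.3) and (5.4). ∎

*Proof of Theorem 5.1.* By compactness there are finitely many smooth $\chi_i\ge0$ on $\overline{Q_T}$, independent of $\varepsilon$, with $\sum\chi_i^2=1$ and each supported in a half-size box for small $\varepsilon$. Let $\psi_i=\chi_i\psi$, and let $\mathcal D_i$ be the corresponding quantities. The stretched gradients of the $\chi_i$ are $O(\varepsilon)$. So (2.2) and Lemma 5.2 give $\sum\mathcal D_i\le C\mathcal E(\psi)$ if $C_0$ is large.

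Part 1 follows from Lemma 5.2 and $\psi=\sum\chi_i\psi_i$. For part 2, put $\beta=1/\sum\chi_i^3$. Taylor's formula gives
$$\mathcal N(\psi)=\sum_i\Big(\frac12\int\beta\,D^3W(u^A)[\psi_i,\psi_i,\psi_i]+O\Big(\int|\psi_i|^4+\int_\partial|\psi_i|^3\Big)\Big),$$
and Lemma 5.3 applies to each summand. ∎

## 6 Difference Estimates and Proofs of the Convergence Theorems

We return to the original variables. The assertions about contact profiles were proved in Section 3, and (1.8) in Lemma 4.1.

### 6.1 The $L^2$-Estimate

*Proof of Theorem 1.2, part 1, and Theorem 1.4, part 1.* The difference $\psi=u_\varepsilon-u^A_\varepsilon$ is bounded independently of $\varepsilon$. Testing its equation with $\psi$, and using (4.5) and Theorem 5.1, we get
$$\frac12\frac d{dt}\|\psi\|^2+\mathcal Q(\psi)+\mathcal N(\psi)\le C\varepsilon^{M+1}\big(\|\psi\|+\varepsilon\|\psi\|_{H^1}\big)\le\frac14\mathcal E(\psi)+C\varepsilon^{2M}.$$
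Fix $\kappa$ so small that Theorem 5.1 gives $|\mathcal N|\le\frac14\mathcal E$. As long as $\|\psi(t)\|\le\kappa\varepsilon^{\ell(N)}$, we have
$$\frac d{dt}\|\psi\|^2+\mathcal E(\psi)\le2C_0\|\psi\|^2+C\varepsilon^{2M}.$$
By Gronwall's inequality,
$$\|\psi(t)\|^2+\int_0^t\mathcal E(\psi)\le C\big(\|\psi(0)\|^2+\varepsilon^{2M}\big).$$
Since $M>\ell(N)$, the right side is at most $\frac12\kappa^2\varepsilon^{2\ell(N)}$ for small $\kappa_0$ and $\varepsilon_0$. By continuity of $\|\psi(t)\|$, the estimate holds on all of $[0,T]$. Part 1 of Theorem 5.1 turns it into the asserted bound. ∎

### 6.2 Uniform Estimates in the Scalar Case

Here $|V|<1$ and $\Phi>0$. Since $\Phi\to\theta'$ as $H\to\infty$, the function $\Phi$ has a positive lower bound on each strip $|\rho|\le C$. The comparison principle holds for bounded weak sub- and supersolutions of (AC). One tests with the positive part of their difference and uses the trace inequality and Gronwall's inequality.

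*Construction of barriers.* By (1.2) we can choose $k_\pm$ with $\max\{0,-\sigma''(\pm1)\}<k_\pm<\sqrt{f''(\pm1)}$. Let $\zeta_\pm(H)=\delta+e^{-k_\pm H}$ with $\delta>0$ small. Then there are $\beta_0>0$ and $\eta_1\in(0,\frac12)$ such that

$$-\zeta_\pm''+f''(u)\zeta_\pm\ge2\beta_0,\qquad-\zeta_\pm'(0)+\sigma''(u)\zeta_\pm(0)\ge2\beta_0\qquad\text{for }|u\mp1|\le\eta_1.\tag{6.1}$$

Choose $R_1\ge1$ with $|V\mp1|\le\eta_1$ for $\pm\rho\ge R_1$. Let $\chi_+$ increase smoothly from $0$ to $1$ on $[-1,1]$, and let $0\le\chi_0\in C_c^\infty(\mathbb R)$ equal $1$ on $[-R_1,R_1]$. Set
$$\zeta=\chi_+(\rho)\zeta_+(H)+(1-\chi_+(\rho))\zeta_-(H)+A^{-1}\chi_0(\rho)e^{-A^2H}.$$
The last term contributes $A\chi_0+O(A^{-1})$ to $B\zeta$. So for large $A$ we have $B\zeta\ge\beta_0$ everywhere. Also $L\zeta\ge2\beta_0$ for large $|\rho|$. Hence we can fix $A_1$ large and $\beta>0$ small such that

$$B\zeta\ge\beta_0,\qquad A_1h_*\Phi+L\zeta\ge\beta_0,\qquad\beta\sup\zeta\le\beta_0/2.\tag{6.2}$$

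For $q_0\in[0,1]$ and $\Lambda_0\ge0$ define
$$q(t)=q_0e^{-\beta t/\varepsilon^2}+\varepsilon^{M+2},\qquad\Lambda(t)=\Lambda_0+\frac{A_1}{\varepsilon^2}\int_0^tq\ \le\ \Lambda_0+C(q_0+\varepsilon^M),$$
$$u^\pm=\big[u^A_{\varepsilon,\lambda}\pm q(t)\,\zeta(\rho_\varepsilon,H_\varepsilon)\big]_{\lambda=\pm\Lambda(t)}.$$

The function $\partial_\rho\zeta$ vanishes for large $|\rho|$, and $\partial_H\zeta$ decays exponentially in $H$. Therefore (4.1) and (4.2) give, at fixed $\lambda$,
$$\varepsilon^2(\partial_t-\Delta)\zeta+f''(V)\zeta=L\zeta+O(\varepsilon),\qquad\varepsilon\partial_\nu\zeta+\sigma''(V)\zeta=B\zeta+O(\varepsilon).$$
We have $\varepsilon^2\Lambda'=A_1q$, $\varepsilon^2q'\ge-\beta q$ and $\varepsilon^{M+3}\le\varepsilon q$. With Lemma 4.1 we obtain
$$
\begin{aligned}
\pm\big[\varepsilon^2(\partial_t-\Delta)u^\pm+f'(u^\pm)\big]&\ge q\,\big[A_1h_*\Phi+L\zeta-\beta\zeta-C_1q-C\varepsilon\big],\\
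\pm\big[\varepsilon\partial_\nu u^\pm+\sigma'(u^\pm)\big]&\ge q\,\big[B\zeta-C_1q-C\varepsilon\big].
\end{aligned}
$$
The term $C_1q$ collects the Taylor remainders of $f',\sigma'$ and the term $A_1q\,\partial_\rho\zeta\,\partial_\lambda\rho_\varepsilon$. The constant $C$ depends on $\Lambda_0$, but $C_1$ does not once $\varepsilon$ is small.

By (6.2), there is thus $q_*>0$ independent of $\Lambda_0$ such that $u^+$ is a supersolution and $u^-$ a subsolution whenever $q_0\le q_*$ and $\varepsilon\le\varepsilon_0(\Lambda_0)$. We also require $q_*\sup\zeta\le\eta_1/2$, and we put $\eta_0=\frac12q_*\inf\zeta$.

*Proof of Theorem 1.2, part 2.* Take $\Lambda_0=0$ and $q_0=\|u_{0,\varepsilon}-u^A_\varepsilon(0)\|_\infty/\inf\zeta$. Then $u^-\le u_\varepsilon\le u^+$ at $t=0$, and hence on $Q_T$. By (4.6),
$$|u^\pm-u^A_\varepsilon|\le C(\Lambda+q)\le C(q_0+\varepsilon^M).\qquad∎$$

*Proof of Theorem 1.2, part 3.* Comparison with $\pm1$ gives $|u_\varepsilon|\le1$. Take $q_0=q_*$, and choose $R_2$ with $Re^{-R_2/R}\le\eta_0/2$. At $t=0$, on the set $\{d\le-R_2\varepsilon\}$,
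$$u_{0,\varepsilon}\le-1+\tfrac32\eta_0\le-1+2\eta_0-C\varepsilon\le u^+.$$
On $\{d\ge-R_2\varepsilon\}$ we have $V\ge1-\eta_0$ if $\Lambda_0=\Lambda_0(R)$ is large, so $u^+(0)\ge1$ there. In the same way $u^-(0)\le u_{0,\varepsilon}$. Hence $u^-\le u_\varepsilon\le u^+$ on $Q_T$. Since $\Lambda$ is bounded, there is $R_3$ with

$$|u_\varepsilon\mp1|\le\eta_1\qquad\text{wherever }\pm d\ge R_3\varepsilon.\tag{6.3}$$

This proves the first claim.

The function $z=1-u_\varepsilon\in[0,2]$ solves
$$\varepsilon^2(\partial_t-\Delta)z+Pz=0,\qquad\varepsilon\partial_\nu z+P'z=0,$$
where $P$ and $P'$ are the means of $f''$ and $\sigma''$ over $[u_\varepsilon,1]$. By (6.1) and (6.3),
$$\bar z=C\,\zeta_+(H_\varepsilon)\big(\eta e^{-\beta t/\varepsilon^2}+e^{-\gamma d/\varepsilon}\big)$$
is a supersolution of this linear problem on $\{d>R_3\varepsilon\}$ if $\gamma\le1/R$ and $\varepsilon$ are small. Indeed, the derivatives of $e^{-\gamma d/\varepsilon}$ and the curvature of $\partial\Omega$ produce relative errors $O(\gamma+\varepsilon)$, and $\beta\zeta_+\le\beta_0/2$.

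For large $C$ we have $\bar z\ge z$ on $\{d\ge0\}$ at $t=0$, and $\bar z>2$ on $\{0\le d\le2R_3\varepsilon\}$ at all times. So $(z-\bar z)_+\mathbf 1_{\{d>R_3\varepsilon\}}$ is an admissible test function, and we obtain $z\le\bar z$ on $\{d\ge0\}$. The same argument applies to $1+u_\varepsilon$ on $\{d\le0\}$. ∎
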